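\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Continuity of critical points of non-local energies]{A short proof of the continuity of critical points\\ for non-local energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carazzato, Fusco and Pratelli proved that, for a class of attractive-repulsive energies on the line, bounded critical points are continuous in the interior of their support. We give a short and elementary proof of their theorem, by touching with a parabola the difference of two mollifications of the density. The argument asks less of the kernel, and it works in every dimension.
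\end{abstract}

\maketitle

\section{Introduction}

A large population of particles which repel each other at short range and attract each other at long range is often described by a probability measure $\mu$ on $\R^d$, with energy
\[
\E(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y)\,.
\]
The model example of the kernel $g$ is
\begin{equation}\label{eq:model}
g(x)=\frac{|x|^\alpha}{\alpha}-\frac{|x|^\lambda}{\lambda}\,,\qquad \alpha>0\,,\quad -d<\lambda<\alpha\,,
\end{equation}
with $\log|x|$ in place of the last fraction if $\lambda=0$. Minimizers of $\E$ exist in great generality (see~\cite{CCP,SST,CP}), while their regularity depends on the strength of the repulsion. When the singularity of $g$ is of Riesz type, one can study it through the obstacle problem for the fractional Laplacian, as in~\cite{CDM}, or, if $d=1$, through Carleman's inversion formula, as in~\cite{KvM}. For kernels with no prescribed singularity, the boundedness of minimizers is studied in~\cite{CP}. Carazzato, Fusco and Pratelli~\cite{CFP} then proved that in dimension $1$ a bounded density whose potential is constant on its support is continuous inside the support; this is Theorem~\ref{thm:A} below.

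The purpose of this note is to give a simpler proof of that theorem. From~\cite{CFP} we take the idea of mollifying the density and looking at the second derivative of the potential at an extremal point. There, this is done for the mollified density itself. It requires cancellation and rearrangement lemmas, a careful selection of critical points, and separate arguments for jumps, for even densities and for odd densities. We work instead with the \emph{difference of two mollifications}. This function has zero potential and is small in $L^1$, and a single use of the maximum principle shows that it is also uniformly small. The mollifications therefore converge locally uniformly, and no analysis of the possible discontinuities is needed.

The tools are classical. Touching a solution from above and exploiting the sign of the kernel at the contact point is a basic device for integro-differential equations, see for instance~\cite{S,BCI}, and our Lemma~\ref{lem:contact} is a soft relative of the $L^1$--$L^\infty$ estimate in~\cite[Theorem~5.1]{CS}. It is also known that a non-integrable kernel can force continuity without any scaling assumption. The closest results in this direction that we know of are~\cite{GK}, on harmonic functions of unimodal L\'evy processes, and~\cite{JKW}, on bounded weak solutions in the energy space, under a doubling or a bounded variation condition on the kernel. None of the results quoted here is used in our proof.

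\subsection{Setting}
The assumptions of~\cite{CFP} on the kernel $g:\R\to[0,+\infty]$ are the following, for some $r>0$:
\begin{enumerate}
\item[(i)] $g$ is even, $g\in L^1_{loc}(\R)\cap C^1(\R\setminus\{0\})$, and $g$ decreases in $(0,r)$;
\item[(ii)] $g'\in BV_{loc}((0,+\infty))$, in $(0,r)$ the function $g$ is convex and $g'$ is concave, and
\begin{equation}\label{eq:Lambda}
\Lambda:=\liminf_{t\to0}\frac{|g'(t/2)|}{|g'(t)|}\in(1,+\infty]\,.
\end{equation}
\end{enumerate}
We will use only one consequence of (i)-(ii), which makes sense in every dimension. We write $B_r(x)$ for the open ball and $B_r=B_r(0)$. If $d=1$, balls are intervals and $\Delta$ is the second derivative.
\begin{enumerate}
\item[(H)] $g\in L^1_{loc}(\R^d)$, and in $\R^d\setminus\{0\}$ the distribution $\Delta g$ is a locally finite signed measure $\nu$. For some $r>0$, in $B_r\setminus\{0\}$ this measure has a density $J\geq0$, and $\int_{B_{r/2}}J=+\infty$.
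\end{enumerate}

\begin{remark}
The kernel~\eqref{eq:model} satisfies (H) whenever $\lambda<2-d$, because its Laplacian away from the origin is $(\alpha+d-2)|x|^{\alpha-2}+(2-d-\lambda)|x|^{\lambda-2}$. On the line, $g(t)=1+|t|\log|t|$ satisfies (H) but not (ii), since $\Lambda=1$.
\end{remark}

In the statements below, $\psi_f=g*f$ is the potential of $f$. As usual, we call $f$ continuous in an open set if it agrees there almost everywhere with a continuous function.

\begin{maintheorem}[Continuity of critical functions, \cite{CFP}]\label{thm:A}
Assume that $g:\R\to[0,+\infty]$ satisfies \emph{(i)-(ii)}. Let $f\in L^\infty(\R)$ have support $[a,b]$, and let $\psi_f$ be almost everywhere equal to a constant in $[a,b]$. Then $f$ is continuous in $(a,b)$.
\end{maintheorem}

At no extra cost, the proof gives the following more general fact.

\begin{maintheorem}[Continuity in any dimension]\label{thm:B}
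Assume that $g$ satisfies \emph{(H)}. Let $f\in L^\infty(\R^d)$ have compact support, and let $\psi_f$ be almost everywhere equal to a constant in an open set $\Omega$. Then $f$ is continuous in $\Omega$.
\end{maintheorem}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:second} we estimate a smooth function whose potential vanishes in a ball. In Section~\ref{sec:proof} we apply the estimate to the difference of two mollifications and obtain both theorems.

\subsection{Preliminary results}\label{sec:prelim}
If $g\in L^1_{loc}(\R^d)$ and $f$ is bounded with compact support, the potential
\[
\psi_f(x)=\int_{\R^d}g(z)f(x-z)\,dz
\]
is well defined and locally bounded. When $f$ is the density of a minimizer of $\E$, the Euler-Lagrange conditions say that $\psi_f$ is constant almost everywhere in $\{f>0\}$ (see~\cite{CDM,CP}), which explains the hypothesis of the theorems.

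We fix $0\leq\rho\in C^\infty_c(B_1)$ with $\int\rho=1$, and we set $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$ and $f_\delta=f*\rho_\delta$. Then
\begin{equation}\label{eq:moll}
\norm{f_\delta}_\infty\leq\norm f_\infty\,,\qquad \lim_{\delta\to0}\norm{f_\delta-f}_1=0\,,\qquad \psi_{f_\delta}=\psi_f*\rho_\delta\,,
\end{equation}
the last identity being Fubini's Theorem. With $r$ as in (H), we also fix a cut-off function $\chi\in C_c^\infty(B_r)$ such that $0\leq\chi\leq1$ and $\chi=1$ in $B_{r/2}$.

\section{Second derivative of the potential at contact points}\label{sec:second}

Formally, $\Delta\psi_u(y)$ is the integral of $u(y-z)-u(y)$ against $\Delta g(z)$, which near the origin is a positive weight of infinite mass. So we expect that $u$ cannot have a thin spike where its potential vanishes. To make this precise, we first observe that the singularity of $g$ does not obstruct the integration by parts against a function which has a zero minimum at the origin.

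\begin{lemma}\label{lem:parts}
Let $g$ satisfy \emph{(H)}, and let $v\in C_c^\infty(B_r)$ with $v\geq0$ and $v(0)=0$. Then
\[
\int_{B_r}Jv\leq\int_{\R^d}g\,\Delta v\,.
\]
\end{lemma}

\begin{proof}
For $0<\eps<1$ let $\chi_\eps=\chi(\cdot/\eps)$. Since $(1-\chi_\eps)v$ is a test function in $B_r\setminus\{0\}$, we have
\[
\int_{B_r}J\,(1-\chi_\eps)v=\int_{\R^d}g\,\Delta v-\int_{B_{\eps r}}g\,\Delta(\chi_\eps v)\,.
\]
The origin is a minimum point of $v$, so $v=O(\eps^2)$ and $\nabla v=O(\eps)$ in $B_{\eps r}$. Hence $\Delta(\chi_\eps v)$ is bounded uniformly in $\eps$, and the last integral tends to $0$ as $\eps\to0$ because $g\in L^1_{loc}$. Fatou's Lemma on the left-hand side concludes the proof.
\end{proof}

We can now prove the main estimate. The important point is that the constant does not depend on $K$.

\begin{lemma}\label{lem:contact}
Let $g$ satisfy \emph{(H)} and let $R,s>0$. There is a constant $C=C(g,R,s)$ with the following property. If $u\in C_c^\infty(B_R)$ and $\psi_u=0$ in a ball $B_s(x)$, then
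\begin{equation}\label{eq:main}
\norm K_1\,|u(x)|\leq C\norm u_\infty+\norm{K*u}_\infty
\end{equation}
for every $K\in L^\infty(\R^d)$ such that $0\leq K\leq J$ in $B_{r/2}$ and $K=0$ elsewhere.
\end{lemma}

\begin{proof}
There is nothing to prove if $u(x)=0$. Otherwise, multiplying $u$ by a constant, we can assume $u(x)>0$ and $\norm u_\infty=1$. The function $z\mapsto u(z)-|z-x|^2/s^2$ attains its maximum $m$ over $\R^d$ at some point $y$. From
\[
0<u(x)\leq m=u(y)-\frac{|y-x|^2}{s^2}
\]
we read that $m\leq1$, that $y\in B_s(x)$, and that $u(y)>0$, so that $y\in B_R$. Let us set
\[
w(z)=u(y-z)\,,\qquad P(z)=m+\frac{|y-z-x|^2}{s^2}\,,\qquad v=\chi\,(P-w)\,.
\]
By the choice of $y$ we have $w\leq P$, with equality at the origin. Thus Lemma~\ref{lem:parts} applies to $v$. Since $v=P-w\geq m-w$ in $B_{r/2}$, it gives
\begin{equation}\label{eq:below}
\int g\,\Delta v\geq\int Kv\geq m\norm K_1-(K*u)(y)\geq\norm K_1\,u(x)-\norm{K*u}_\infty\,.
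\end{equation}
On the other hand, $v=\chi P-w+(1-\chi)w$, and the last summand is a test function in $\R^d\setminus\{0\}$. Therefore
\begin{equation}\label{eq:above}
\int g\,\Delta v=\int_{B_r}g\,\Delta(\chi P)-\Delta\psi_u(y)+\int(1-\chi)\,w\,d\nu\,.
\end{equation}
As $0<m\leq1$ and $|y-x|<s$, the coefficients of the quadratic polynomial $P$ are bounded in terms of $s$. So the first term on the right is at most $C(\chi,s)\norm g_{L^1(B_r)}$. The second term is zero, because $y\in B_s(x)$. The third one is at most $|\nu|(B_{2R}\setminus B_{r/2})<+\infty$, because $|w|\leq1$ and $w=0$ outside $B_{2R}$. Hence the right-hand side of~\eqref{eq:above} is bounded from above by a constant $C(g,R,s)$, and~\eqref{eq:main} follows from~\eqref{eq:below}.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proof}

We start with the general statement, and then we check that it covers the kernels of~\cite{CFP}.

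\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $M=\norm f_\infty$, and take $R>1$ with $\spt f\subset B_{R-1}$. Given $x_0\in\Omega$, choose $0<s<1$ such that $B_{3s}(x_0)\subset\Omega$. For $0<\delta,\delta'<s$ we consider
\[
u=f_\delta-f_{\delta'}\in C_c^\infty(B_R)\,.
\]
By~\eqref{eq:moll}, $\norm u_\infty\leq2M$ and $\psi_u=0$ in $B_{2s}(x_0)$, so Lemma~\ref{lem:contact} applies at every $x\in B_s(x_0)$. We use it with the function $K_N$ equal to $\min\{J,N\}$ in $B_{r/2}$ and to $0$ elsewhere, where $N>0$. Since $\norm{K_N*u}_\infty\leq N\norm u_1$, we get
\[
\sup_{B_s(x_0)}|f_\delta-f_{\delta'}|\leq\frac{2CM+N\norm{f_\delta-f_{\delta'}}_1}{\norm{K_N}_1}\,.
\]
As $\delta,\delta'\to0$, the right-hand side tends to $2CM/\norm{K_N}_1$. This is arbitrarily small for large $N$, because $\norm{K_N}_1\to\int_{B_{r/2}}J=+\infty$ by monotone convergence. So the functions $f_\delta$ are uniformly Cauchy in $B_s(x_0)$ as $\delta\to0$. Since $x_0$ is arbitrary, they converge locally uniformly in $\Omega$. The limit is continuous, and it equals $f$ almost everywhere by~\eqref{eq:moll}.
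\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to show that (i)-(ii) imply (H), and to take $\Omega=(a,b)$ in Theorem~\ref{thm:B}. Since $g$ is even and $g'\in BV_{loc}((0,+\infty))$, the distribution $g''$ is a locally finite measure in $\R\setminus\{0\}$. In $(0,r)$ the function $g'$ is concave, hence locally Lipschitz, and it is non-decreasing. Thus $g''$ is a function $J\geq0$ in $(0,r)$, and by symmetry also in $(-r,0)$. Finally, $|g'|=-g'$ is non-increasing and not identically zero in $(0,r)$, so it has a limit $\ell\in(0,+\infty]$ as $t\to0^+$. If $\ell$ were finite, the quotient in~\eqref{eq:Lambda} would tend to $1$. Hence $\ell=+\infty$, and
\[
\int_0^{r/2}J=g'(r/2)+\ell=+\infty\,.\qedhere
\]
\end{proof}

\begin{remark}
In the setting of Theorem~\ref{thm:A}, the same lemma gives a modulus of continuity. With the notation of the proofs above, let $x\in B_s(x_0)$ and $0<|h|<s$. For $\delta<s-|h|$, apply Lemma~\ref{lem:contact} to $u=f_\delta(\cdot+h)-f_\delta$ and $K=K_N$, with $N=1/|h|$. By the concavity of $g'$, the even function $K$ is non-increasing in $(0,+\infty)$, so its total variation is at most $2N$. Hence $\norm{K*u}_\infty\leq M\norm{K(\cdot+h)-K}_1\leq2M$. Letting $\delta\to0$ in~\eqref{eq:main}, we find that the continuous representative of $f$ satisfies
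\[
|f(x+h)-f(x)|\leq(C+1)\,M\,\bigg(\int_0^{r/2}\min\Big\{g''(t),\frac1{|h|}\Big\}\,dt\bigg)^{-1}\,.
\]
\end{remark}

\end{document}
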